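\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathptmx}
\usepackage{paralist}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\bf Remark}
\newtheorem{example}[thm]{\bf Example}

\begin{document}
\title{Gluings, products and LC manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Benedetti proved that products of locally constructible (LC) manifolds are LC, and deduced that in every dimension $d\ge 4$ there are LC manifolds other than spheres. His proof translates the LC property into a statement on collapses. We give a short proof that uses only the definition of Durhuus and Jonsson: We write down the gluings that build the product.
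\end{abstract}

\section{Introduction}
\emph{Local constructions} were introduced by Durhuus and Jonsson \cite{DJ} in order to count triangulations in discrete quantum gravity. One starts from a ball made of $d$-polytopes attached to one another in a tree-like way, and closes it up by gluing boundary faces in pairs. Two faces may be glued only if, at that moment, they share a $(d-2)$-face. The manifolds that arise in this way are called \emph{locally constructible}, or \emph{LC}.

In low dimensions this rule determines the topology. Durhuus and Jonsson showed that the LC surfaces are exactly the $2$-spheres, and that every LC $3$-manifold is a sphere. They conjectured that all $3$-spheres are LC. This was disproved by Benedetti and Ziegler \cite{BZ}, who used knots to find non-LC spheres in each dimension $d \ge 3$.

Does the rule force a sphere in higher dimensions as well? Benedetti \cite{B} showed that it does not, by means of the following result.

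\begin{mainthm}[Benedetti \cite{B}] \label{main:1}
If $M$ and $N$ are LC manifolds, so is $M \times N$.
\end{mainthm}

\noindent The proof in \cite{B} has two ingredients. The first is a characterization, proved for spheres in \cite[Theorem~2.1]{BZ} and for manifolds in \cite[Theorem~5.2.6]{Bthesis}: Being LC is equivalent to collapsing onto a subcomplex of codimension two, once a facet is removed. It is applied in one direction to $M$ and $N$, and in the other direction to $M\times N$. The second is a collapsing sequence for a product minus a facet \cite[Proposition~2.3]{B}, which refines an argument of Cohen \cite{Cohen}. The second ingredient can be phrased more compactly as a product of discrete Morse matchings, but the first is then still needed (cf.~\cite{BMorse}).

In this note we prove Main Theorem~\ref{main:1} with neither ingredient. The idea is to arrange the facets $F \times G$ of $M \times N$ in a table, with one column for each facet $F$ of $M$ and one row for each facet $G$ of $N$. We copy the construction of $N$ in every column, and the construction of $M$ in a single row. Each gluing still missing is then obtained as the fourth side of a square whose other three sides are already glued.

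Applied to two spheres, Main Theorem~\ref{main:1} completes the comparison between spheres and LC manifolds:

\begin{mainthm}[\cite{DJ,BZ,B}] \label{main:2}
A $2$-manifold is LC if and only if it is a sphere.

\noindent Every LC $3$-manifold is a sphere, but some $3$-spheres are not LC.

\noindent For every $d\ge4$ there exist LC $d$-spheres, $d$-spheres that are not LC, and LC $d$-manifolds that are not spheres.
\end{mainthm}

The devices we use have precedents. Our spanning tree is implicit in \cite{B}: It is the tree followed by the top-dimensional part of the collapse given there. Letting one gluing spread from face to neighboring face is the idea behind \cite[Lemma~2.23]{BZ}, on unions of two LC pseudomanifolds. Recovering a graph from a spanning tree by completing squares is familiar from weak saturation, see Johnson and Pinto \cite{JP}. None of these results is invoked in the proof.

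\subsection{Definitions}
As in \cite{B}, a \emph{$d$-manifold} is a finite polytopal complex whose underlying space is a closed connected topological manifold of dimension $d$; throughout, $d \ge 2$. Its faces of dimension $d$, $d-1$ and $d-2$ are called \emph{facets}, \emph{ridges} and \emph{hinges}, respectively. Each ridge lies in exactly two facets, so the ridges are the edges of a graph on the set of facets, the \emph{dual graph}. A path in this graph goes \emph{around} a face $\sigma$ if all of its ridges contain $\sigma$. It is a standard property of manifolds that any two facets containing $\sigma$ are joined by a path around~$\sigma$.

Cut a $d$-manifold $M$ into its facets, so that each ridge appears in two copies. To \emph{glue} a ridge is to identify its two copies. Once some ridges have been glued, the copies of a nonempty face $\sigma$ in two facets coincide precisely when these facets are joined by a path of glued ridges around $\sigma$. In particular, gluing all ridges gives back $M$. Gluing only the ridges of a spanning tree of the dual graph attaches the facets one at a time, each along a single ridge. The outcome is a \emph{tree of polytopes}, that is, a $d$-ball whose dual graph is a tree.

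The manifold $M$ is \emph{LC} if it arises from a tree of polytopes through successive identifications of two boundary $(d-1)$-faces that currently share a $(d-2)$-face. In such a process the polytopes are the facets of $M$, and each identification glues a ridge of $M$. Let us call a ridge \emph{ready} if its two copies share a $(d-2)$-face; in other words, if its two facets are joined by a path of glued ridges around one of its hinges. The definition then reads as follows:
\begin{quote}
\emph{$M$ is LC if one can glue first the ridges of a spanning tree, and then all other ridges one by one, so that each of the latter is ready when its turn comes.}
\end{quote}
Such a sequence of gluings is a \emph{local construction} of $M$.

The \emph{product} $M \times N$ of two manifolds is the manifold whose nonempty faces are the products of a nonempty face of $M$ with one of $N$. We write $F$ and $R$ for facets and ridges of $M$, and $G$ and $Q$ for facets and ridges of $N$. The facets of $M\times N$ are the $F\times G$, and its ridges are the $F\times Q$ and the $R\times G$. So its dual graph consists of a copy of the dual graph of $N$ in each \emph{column} $F\times N$, and a copy of the dual graph of $M$ in each \emph{row} $M\times G$.

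\section{Proof of the main results}
We treat the two statements in turn.
\begin{compactitem}[ -- ]
\item Main Theorem~\ref{main:1} is proved from the definition alone.
\item Main Theorem~\ref{main:2} follows from Example~\ref{ex:simplex} and Corollary~\ref{cor:nonsphere}, together with the earlier results that \cite{B} also quotes: The LC $2$-manifolds are exactly the $2$-spheres \cite{DJ}; every LC $3$-manifold is a sphere \cite[Theorem~2]{DJ}; and for each $d\ge3$ some $d$-sphere is not LC \cite[Theorem~2.1]{BZ}.
\end{compactitem}

\begin{proof}[Proof of Main Theorem~\ref{main:1}]
Fix local constructions of $M$ and $N$, with spanning trees $S$ and $T$ respectively, and fix a facet $G_0$ of $N$. Glue a copy of $T$ in every column, and a copy of $S$ in the row $M\times G_0$. The copies of $T$ are disjoint and cover all facets, and the copy of $S$ meets each of them in exactly one facet. So we have glued a spanning tree. The other ridges are glued in three phases.

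\smallskip\noindent
\textsc{Phase 1.} In each column $F\times N$, glue the remaining ridges $F\times Q$ in the order given by the construction of $N$. When the turn of $Q$ comes in $N$, its two facets are joined by a path of glued ridges around a hinge $\tau\subset Q$. Multiplying this path by $F$, we get a path of glued ridges around the hinge $F\times\tau$, which shows that $F\times Q$ is ready.

\smallskip\noindent
\textsc{Phase 2.} In the row $M\times G_0$, follow the construction of $M$ in the same way.

\smallskip\noindent
\textsc{Phase 3.} The ridges left are the $R\times G$ with $G\neq G_0$. Glue them in order of increasing distance of $G$ from $G_0$ in $T$. To see that $R\times G$ is ready, let $F$ and $F'$ be the two facets containing $R$, let $G'$ be the neighbor of $G$ in $T$ that is closer to $G_0$, and let $Q=G\cap G'$. The path
\[
F\times G \;\xleftrightarrow{\;F\times Q\;}\; F\times G'
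\;\xleftrightarrow{\;R\times G'\;}\; F'\times G'
\;\xleftrightarrow{\;F'\times Q\;}\; F'\times G
\]
joins the two facets of $R\times G$ and goes around the hinge $R\times Q$. Its outer ridges belong to the spanning tree. Its middle ridge has been glued by the end of Phase~2 if $G'=G_0$, and earlier in Phase~3 otherwise. Hence $R\times G$ is ready.
\end{proof}

\begin{remark}
The same proof works for manifolds with boundary, if ``ridge'' is read as ``interior ridge''. It also applies to the polytopal version of the \emph{$t$-LC} manifolds of Benedetti and Pavelka \cite{BP}, where the two copies of a ridge need only share a face of dimension at least $d-1-t$. Indeed, Phases 1 and 2 preserve the codimension of the shared face, provided it is nonempty, and Phase~3 uses only hinges. So if $M$ and $N$ are $t$-LC, with $1\le t<\min(\dim M,\dim N)$, then $M\times N$ is $t$-LC.
\end{remark}

\begin{example} \label{ex:simplex}
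For $k\ge2$, let $\Sigma^k$ be the boundary of the $(k+1)$-simplex, with facets $F_0,\dots,F_{k+1}$. Glue the ridges $F_0\cap F_i$ ($i \ge 1$), which form a spanning tree. Every other ridge $F_i\cap F_j$ is then ready, because the path $F_i,F_0,F_j$ goes around the hinge $F_0\cap F_i\cap F_j$. Thus $\Sigma^k$ is an LC $k$-sphere.
\end{example}

\begin{cor} \label{cor:nonsphere}
For each $d\ge4$, the $d$-manifold $\Sigma^2\times\Sigma^{d-2}$ is LC and is not a sphere.
\end{cor}

\begin{proof}
It is LC by Example~\ref{ex:simplex} and Main Theorem~\ref{main:1}. It retracts onto a $2$-sphere, so its second homology group is nonzero, unlike that of the $d$-sphere.
\end{proof}

\end{document}
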